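\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{example}[df]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\Hh}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{On the topological type of almost every achievement set at the critical rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(w_n)$ be nondecreasing with $w_{n+1}/w_n=1+O(1/n)$, and choose numbers $a_n\in[0,2^{-n}w_n]$ independently and uniformly. We determine the type of the set $E(a_n)$ of all subsums of $\sum a_n$. Almost surely, it has positive Lebesgue measure if and only if $\sum 1/w_n<\infty$, and it is a Cantorval if and only if $\sum 1/\sqrt{w_n}<\infty$. Between these thresholds the Palis dichotomy fails for almost every sequence. We also show that a random perturbation of size $n^{3+\varepsilon}2^{-n}$ of any convergent positive series produces an achievement set containing an interval.
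\end{abstract}
\maketitle

\section{Introduction}

For a summable sequence $(a_n)$ of positive numbers put
$$E(a_n):=\Big\{\sum_{n\in A}a_n\colon A\subset\N\Big\},\qquad r_n:=\sum_{i>n}a_i.$$
The set $E(a_n)$ is called the achievement set of $(a_n)$. It does not depend on the order of the terms. Kakeya \cite{Ka} showed that, for nonincreasing $(a_n)$, it is a finite union of intervals exactly when $a_n\le r_n$ for all large $n$. By the classification theorem \cite{GN,NS}, in every other case it is either a Cantor set or a Cantorval, that is, a compact perfect set in which each endpoint of a gap is a limit both of gaps and of nondegenerate components. These two types are distinguished by the presence of an interior point.

How to read the type from the terms is the first problem in the survey \cite{GP}. Nowakowski \cite{No} gave a sufficient condition for a Cantorval, the Star Procedure. He deduced that the set $\{n\colon a_n>r_n\}$, if it is infinite and coinfinite, never decides between the two types. He also discussed the Palis dichotomy, the statement that a set is either Lebesgue null or contains an interval, and asked about it for multigeometric sequences (see also \cite{BBFS}). For general self-similar subsets of the line the dichotomy was recently disproved by Jiang and Xi \cite{JX}.

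It is natural to ask what happens for a typical sequence of a given size. Random weights go back to Kahane and Salem \cite{KS}. For $a_n=\lambda_1\cdots\lambda_n$ with independent $\lambda_i$, uniform on a fixed interval, $E(a_n)$ has positive measure when the geometric mean of $\lambda_i$ exceeds $1/2$ \cite{PSS}, and has interior points when it exceeds $2/\pi$ \cite{BKTZ}. For randomly perturbed self-similar sets the Palis dichotomy holds \cite{DSSS}; see also \cite{BR}. In these results the number of partial sums lying near a point grows exponentially. The change of type, however, takes place when $2^na_n$ grows polynomially. To our knowledge, no criterion was known in this range.

We give such a criterion, necessary and sufficient, for almost every sequence in the box $\prod_n[0,2^{-n}w_n]$. The measure of $E(a_n)$ is governed by $\sum1/w_n$, and its topological type by $\sum1/\sqrt{w_n}$. Thus the Palis dichotomy can fail with probability one. We do not decide it for unperturbed multigeometric sequences.

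The following heuristic explains the two series. The partial sums lying near a point $x$ behave like a branching population of mean size $w_n$. For a typical $x$ it can survive exactly when $\sum1/w_n<\infty$. But by choosing the digits of $x$ one can lower the population by about one standard deviation at each step. This lowers the square root of its density by about $1/\sqrt{w_n}$. The resulting condition resembles the continuity criteria for random Fourier series \cite{MP}. The difficulty is that $2^n$ sums are made from only $n$ random numbers.

Our upper estimates develop the squaring argument of Erd\H os and R\'enyi \cite{ER} for random subset sums in finite groups (for lower bounds in that setting see \cite{MT}). To find gaps we reveal the terms through Gaussian noise, as in Eldan's stochastic localization \cite{El}.

Section 2 contains the notation and four lemmas. In Section 3 we state and prove the main theorem. Section 4 gives examples and a theorem on perturbations of arbitrary sequences.

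\section{Preliminaries}

We write $|A|$ for Lebesgue measure, $\#A$ for cardinality, and $c,C$ for positive constants which may change from line to line. Let $\varphi_\delta:=\delta^{-1}\one_{[-\delta/2,\delta/2]}$ and $\Psi(z):=e^z-1-z$.

A \emph{word} of length $n$ is an element $u\in\{-\frac12,\frac12\}^n$, and $S(u):=\sum u_ia_i$. For fixed $(a_i)$, let $\mu_n$ be the distribution of $\sum_{i>n}u_ia_i$ for independent fair choices of $u_i=\pm\frac12$, and let $E_n\subset[-r_n/2,r_n/2]$ be its support. Then $E_0$ is a translate of $E(a_n)$.

The following assumptions are in force until the end of Section 3.

\begin{df}\label{as}
Let $w_n>0$, and suppose that for some $c_0$ and all large $n$
$$w_n\le w_{n+1}\le(1+c_0/n)\,w_n.$$
Put $b_n:=2^{-n}w_n$ and $\tau_n:=\sum_{i>n}1/w_i$. Let $a_n$ be independent and uniformly distributed on $[0,b_n]$, and let $\G_i:=\sigma(a_j\colon j>i)$. An index $i$ is \emph{flat} if $r_i\le(1-i^{-1/2})b_i$. By $\Phi_k\in\G_k$ we denote the event that all $i\ge k$ are flat.
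\end{df}

We have $w_n\le Cn^{c_0}$ and $w_{2n}\le Cw_n$. For large $n$ the sequence $b_n$ decreases and
\begin{equation}\label{tail}
b_n\le\sum_{i>n}b_i\le(1+C/n)b_n.
\end{equation}
If a large $i$ is not flat, then $b_j-a_j\le2i^{-1/2}b_i$ for $j=i+1,i+2,i+3$. This has probability $O(i^{-3/2})$, so $\Pb(\Phi_k)\to1$.

When passing from an index $i$ to $i-1$ we write $F^\pm(x):=F(x\pm a_i/2)$.

\begin{lemma}\label{cross}
Let $F,G$ be bounded, integrable and determined by $\G_i$. If $F,G\ge0$, then
$$\E\Big[\int(F^+G^-+F^-G^+)\Bigm|\G_i\Big]\le\frac1{b_i}\int F\int G.$$
If $F,G$ vanish outside $[-b_i/2,b_i/2]$, then equality holds, whatever their signs.
\end{lemma}
\begin{proof}
The left side is $b_i^{-1}\int_{-b_i}^{b_i}R$, where $R(a)=\int F(x+a)G(x)\,dx$. We have $\int R=\int F\int G$, and in the second case $R$ vanishes outside $[-b_i,b_i]$.
\end{proof}

\begin{lemma}\label{meas}
Let $k$ be large, $m>k$, $0\le\delta\le m^{-1/2}b_m$ and $U_i:=E_i+[-\delta/2,\delta/2]$. Then
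$$\E\big[2^k|U_k|\one_{\Phi_k}\big]\le4\Big(\sum_{k<i\le m}1/w_i\Big)^{-1}.$$
\end{lemma}
\begin{proof}
If $i\in(k,m]$ is flat, then $U_i\subset[-b_i/2,b_i/2]$. The set $U_{i-1}$ is the union of $U_i\pm a_i/2$, so Lemma \ref{cross} gives $\E[|U_{i-1}|\mid\G_i]=2|U_i|-|U_i|^2/(2b_i)$. By Jensen's inequality, the numbers $x_i=\E[2^i|U_i|\one_{\Phi_i}]$ satisfy $x_{i-1}\le x_i-x_i^2/(4w_i)$. Hence $1/x_{i-1}\ge1/x_i+1/(4w_i)$.
\end{proof}

Let $\psi$ be a bounded function with compact support and let $\theta>0$. Put
\begin{equation}\label{hy}
h_i:=\theta2^{-i}\mu_i*\psi,\qquad y_i:=2^i\int\Psi(h_i).
\end{equation}
We have $h_{i-1}=h_i^++h_i^-$ and $\Psi(x+y)=\Psi(x)+\Psi(y)+(e^x-1)(e^y-1)$. Therefore
\begin{equation}\label{rec}
y_{i-1}=y_i+2^{i-1}\int(e^{h_i^+}-1)(e^{h_i^-}-1).
\end{equation}

\begin{lemma}\label{exp}
Let $\psi$ be a probability density, $k<m$ and $\Sigma:=2^{-m}\|\psi\|_\infty+\sum_{k<i\le m}1/w_i$.
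\begin{itemize}
\item[(i)] If $\theta2^{-m}\|\psi\|_\infty\le1$, then $\E\min(y_k,\theta)\le\theta^2\Sigma$.
\item[(ii)] $\E\|\mu_k*\psi\|_2^2\le2^{k+1}\Sigma$.
\end{itemize}
Letting $m\to\infty$, we may replace $\Sigma$ by $\tau_k$, for every $\theta>0$.
\end{lemma}
\begin{proof}
As $\Psi(z)\le z^2$ on $[0,1]$, we have $y_m\le\theta^22^{-m}\|\psi\|_\infty$. By \eqref{rec} and Lemma \ref{cross},
$$\E[y_{i-1}\mid\G_i]\le y_i+(\theta+y_i)^2/(4w_i).$$
So $\E\min(y_{i-1},\theta)\le\E\min(y_i,\theta)+\theta^2/w_i$, which gives (i). For (ii), divide by $\theta^2$, let $\theta\to0$ and use Fatou's lemma.
\end{proof}

The last lemma compares moments with Gaussian ones. For $\Delta>0$ let $p$ be the density of $N(0,\Delta^2)$ and let $\bar p(z):=e^{-|z|/\Delta}/(2\Delta)$. Then $p\le C\bar p$, and
\begin{equation}\label{lip}
|q(z+h)-q(z)|\le C(|h|/\Delta)\,\bar p(z)\quad\text{for }q\in\{p,\bar p\},\ |h|\le\Delta.
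\end{equation}

\begin{lemma}\label{wick}
Let $(z_Q)$ be a finite centered Gaussian family with variances $\Delta^2$ and correlations at most $\eta$ in absolute value. Let $r^2\eta\le1/8$. Suppose that for each $m\le r$ the functions $F_{m,Q}$ satisfy
\begin{itemize}
\item[(a)] $\|F_{m,Q}\|_\infty\le\eta\sigma$;
\item[(b)] $\sum_Q\int F_{m,Q}^2\,\bar p\le\sigma^2$;
\item[(c)] $F_{m,Q}$ has a compactly supported primitive $\widetilde F_{m,Q}$, and $\sum_Q\int|\widetilde F_{m,Q}|\,\bar p\le\eta\sigma\Delta$.
\end{itemize}
Then, with absolute constants,
$$\E\prod_{m\le r}\sum_QF_{m,Q}(z_Q)=\sum_{\pi}\prod_{\{m,m'\}\in\pi}\sum_Q\int F_{m,Q}F_{m',Q}\,p+O\big(\eta(Cr\sigma^2)^{r/2}\big),$$
where $\pi$ runs over the partitions of $\{1,\dots,r\}$ into pairs.
\end{lemma}
\begin{proof}
We may take $\Delta=1$. At most $r$ distinct variables $z_Q$ have covariance matrix $I+B$ with $\|B\|\le r\eta$. Consider the formula for the Gaussian density with covariance $I+\zeta B$ at a point $z$. For real $x$, complex $|\zeta|\le1/(4r\eta)$ and complex $|z_i-x_i|\le1$, it is analytic and bounded by $C^re^{-|x|^2/6}\le C^r\prod\bar p(x_i)$. By Cauchy's estimates, the joint density and its mixed first derivatives in any set of distinct variables are at most $C^r\prod\bar p(x_i)$. Moreover, the density differs from $\prod p(x_i)$ by at most $C^r\eta\prod\bar p(x_i)$.

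Expand the product, and group the terms by the partition of $\{1,\dots,r\}$ recording which $Q$'s coincide. Integrate by parts in each variable belonging to a singleton and use (c). For the other blocks use (a) and (b). A partition contributes at most $C^r\sigma^r\eta^d$, where $d$ is the number of singletons plus the sum of $\#P-2$ over the other blocks $P$. At most $r^{2d}r^{r/2}$ partitions have a given $d$. So those with $d\ge1$ fit into the error term.

For a partition into pairs, replace the joint density by $\prod p$ and then drop the requirement that the $Q$'s be distinct. By (a) and (b), these changes cost at most $C^r\eta\sigma^r$ and $C^rr^2\eta^2\sigma^r$.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $(a_n)$ be as in Definition \ref{as}. The following statements hold almost surely.
\begin{itemize}
\item[(i)] If $\sum1/w_n=\infty$, then $E(a_n)$ is a Cantor set of measure zero.
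\item[(ii)] If $\sum1/w_n<\infty$ and $\sum1/\sqrt{w_n}=\infty$, then $E(a_n)$ is a Cantor set of positive measure, and $\mu_0$ has a density in $L^2$.
\item[(iii)] If $\sum1/\sqrt{w_n}<\infty$, then $E(a_n)$ is a Cantorval, and $\mu_0$ has a continuous density.
\end{itemize}
\end{theorem}

We prepare separately for (iii) and (ii), and give the proof at the end of the section.

\subsection*{Intervals}
Assume that $\sum1/\sqrt{w_n}<\infty$. For $n\in\{2,4,8,\dots\}$ put
$$\Lambda_n:=\varphi_{8^{-n}}*\varphi_{8^{-n}},\qquad\psi_n:=\Lambda_{2n}-\Lambda_n,\qquad d_n:=\sqrt{n\tau_n}+(\log n)^{-2}.$$
We have $\tau_n\le\sum_{l\ge0}2^ln/w_{2^ln}$ for large $n$. So Cauchy's condensation test shows that the sum of $d_n$ over these $n$ is finite. Fix a large $k_0$, and let $\nu:=2^{-k_0}\mu_{k_0}$ and $M_n:=\sup\nu*\Lambda_n$.

\begin{lemma}\label{up}
For large $n$ and $1\le t\le d_n^{-4/3}$,
$$\Pb\big(\Phi_{k_0},\ \|\nu*\psi_n\|_\infty>Ct^{3/4}d_n(1+M_n)\big)\le Ct^{-7/8}.$$
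\end{lemma}
\begin{proof}
We bound $\sup\nu*\psi_n$; the argument for $-\psi_n$ is identical. Use \eqref{hy} with $\psi=\psi_n$ and $\theta=nt^{-3/4}/d_n$. Let $k$ be the largest index with $\tau_k\ge2\sqrt t/n$. Since $\tau_n\le1/n$, we have $k<n$ and $\tau_k-\tau_n\ge\tau_k/2$. Also $\tau_k\le C\tau_{k+1}\le C\sqrt t/n$. As $t\le(\log n)^3$ and $\tau_k\ge ck/w_k$, it follows that $k\ge n^c$ and $w_k\ge2n$. Note that
$$\theta^2\tau_n\tau_k\le C/t,\qquad\theta\tau_n\le d_nt^{-3/4}\le1/t.$$

\emph{Step 1: from $n$ to $k$.} Let $Y_i=\min(\tau_ky_i,1)$. The number $y_n$ is at most the sum of the corresponding numbers for $\Lambda_n$ and $\Lambda_{2n}$. So Lemma \ref{exp} gives
$$\E Y_n\le2\theta^2\tau_n\tau_k+2\theta\tau_n\le C/t.$$
Since $\int h_i=0$, for flat $i\in(k,n]$ Lemma \ref{cross} and \eqref{rec} give $\E[y_{i-1}\mid\G_i]=y_i+y_i^2/(4w_i)$. Hence
$$\E[Y_{i-1}\one_{\Phi_{i-1}}]\le\Big(1+\frac1{4w_i\tau_k}\Big)\E[Y_i\one_{\Phi_i}],$$
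and so $\E[Y_k\one_{\Phi_k}]\le C/t$.

Let $H_k=\max(h_k,0)$. This function vanishes outside the set $U_k$ of Lemma \ref{meas}, with $m=n$ and $\delta=2\cdot8^{-n}$. Moreover, $e^{H_k}-1\le\Psi(h_k)+\sqrt{2\Psi(h_k)}$. Thus
$$X:=2^k\int(e^{H_k}-1)\le y_k+\sqrt{2y_k\,2^k|U_k|}.$$
By Lemma \ref{meas} and the Cauchy--Schwarz inequality, the expectation of $X$ over $\Phi_k\cap\{Y_k<1\}$ is at most $Ct^{-1/2}/\tau_k\le Cn/t$. Therefore
\begin{equation}\label{X}
\E[\min(X/n,1)\one_{\Phi_k}]\le C/t.
\end{equation}

\emph{Step 2: from $k$ to $k_0$.} We compare $H_k$ with $K_k:=n2^{-k}\varphi_{b_k/2}\le1$. Define $H_{i-1}=H_i^++H_i^-$ and $K_{i-1}=K_i^++K_i^-$.

For flat $i\in[k_0,k]$, both $H_i$ and $K_i$ vanish outside $[-b_i/2,b_i/2]$. For $H_i$ this is clear. For $K_i$ we need $\sum_{i<j\le k}a_j+b_k/2\le b_i$. If $b_k\le i^{-1/2}b_i$, this follows from flatness. Otherwise \eqref{tail} bounds the left side by $(1+C/i)b_i-b_k/2\le b_i$.

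Put $q_i=1-e^{-K_i}$, $\pi_i=(e^{H_i}-1)e^{-K_i}$ and $R_i=\int\pi_i/\int q_i$. Then $R_k\le2X/n$. Omitting the index $i$ on the right, we have
$$q_{i-1}=q^++q^--q^+q^-,\qquad\pi_{i-1}=\pi^+(1-q^-)+\pi^-(1-q^+)+\pi^+\pi^-.$$
So, if $R_i>0$, then $R_{i-1}=R_i(1-J_1+J_2)/(1-J_0)$, where
$$J_0=\frac{\int q^+q^-}{2\int q}\le\frac12,\qquad J_1=\frac{\int(\pi^+q^-+\pi^-q^+)}{2\int\pi},\qquad J_2=\frac{\int\pi^+\pi^-}{2\int\pi}.$$
For flat $i$, Lemma \ref{cross} shows that their expectations given $\G_i$ are exactly $\kappa$, $2\kappa$ and $R_i\kappa$, where $\kappa=\int q/(4b_i)$. By convexity, $(1-J_0)^{-7/8}\le1+1.67J_0\le2$. By concavity, $(1-J_1+J_2)^{7/8}\le1-\frac78J_1+\frac78J_2$. Hence
$$\E[(R_{i-1}/R_i)^{7/8}\mid\G_i]\le1+\kappa(-1.75+1.67+1.75R_i),$$
which is at most $1$ when $R_i\le1/25$. Consequently $\E[\min(25R_i,1)^{7/8}\one_{\Phi_i}]$ does not increase as $i$ decreases. By \eqref{X} and Jensen's inequality,
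$$\Pb(\Phi_{k_0},\ R_{k_0}\ge1/25)\le Ct^{-7/8}.$$

\emph{Step 3.} Suppose that $\Phi_{k_0}$ holds and $R_{k_0}<1/25$. Then $\int\pi_{k_0}\le b_{k_0}$. We have $\theta\nu*\psi_n\le H_{k_0}$ and $e^{H_{k_0}-K_{k_0}}\le1+\pi_{k_0}$, and $\theta\nu*\psi_n$ has Lipschitz constant at most $e^{Cn}$. It follows that $\theta\nu*\psi_n\le\sup K_{k_0}+Cn$. Finally,
$$K_{k_0}(x)\le\frac{2n}{b_k}\,\nu([x-b_k,x+b_k])\le6nM_n.$$
Dividing by $\theta$ finishes the proof.
\end{proof}

\subsection*{Gaps}
Now assume that $\sum1/w_n<\infty$ and $\sum1/\sqrt{w_n}=\infty$. Fix an integer $D$ with $n\le w_n\le n^{D-8}$ for large $n$. Fix a bounded open interval $I$ and a large $n_0$. We will look for a point of $I\setminus E_0$ using only approximate values of the terms.

Let $B_k$ be independent Brownian motions, independent of $(a_n)$. For $t\ge n_0$ and $k\le t$ put
$$s_t:=tb_t,\qquad\tilde a_k^t:=a_k+B_k(s_t^2),\qquad\lambda_t:=t^6b_t.$$
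Let $\F_t$ be generated by the observations $\tilde a_k^{t'}$ with $t'\le t$. Given $\F_t$, the terms are independent. Those with $k>t$ are uniform, and for $k\le t$ the law of $a_k$ is $N(\tilde a_k^t,s_t^2)$ conditioned to $[0,b_k]$.

For a word $u$ of length $t$ put $\tilde S(u):=\sum u_k\tilde a_k^t$. Let $\Gamma_t$ be the event that $|\tilde a_k^t-a_k|\le ts_t$ for all $k\le t$. On $\Gamma_t$, the sum of every infinite extension of $u$ is within $t^3b_t$ of $\tilde S(u)$. Let $\Gamma$ be the event that all $\Gamma_t$ hold and $\operatorname{dist}(a_k,\{0,b_k\})\ge k^{-2}b_k$ for all $k\ge n_0$. Then $\Pb(\Gamma)\to1$ as $n_0\to\infty$.

A \emph{state} at level $t$ is an $\F_t$-measurable pair $(J,\W)$, where $J$ is an interval of length $\lambda_t$ and $\W$ is a set of words of length $t$. Its \emph{density} is $\rho:=2^{-t}\#\W/\lambda_t$. It is \emph{faithful} if every infinite word with sum in $J$ extends a word from $\W$.

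Let $t'>t$, and let $J^\circ$ be the set of centers of the subintervals of $J$ of length $\lambda_{t'}$. A \emph{move} to a point $x\in J^\circ$ replaces $J$ by the subinterval $J'$ with center $x$. It replaces $\W$ by the set of those extensions $u$ of its words to length $t'$ for which $\operatorname{dist}(\tilde S(u),J')\le t'^3b_{t'}$. On $\Gamma_{t'}$ a move preserves faithfulness, and the new density satisfies
\begin{equation}\label{move}
\rho'(x)\le(1+4t'^{-3})f(x),
\end{equation}
where
$$f:=2^{-t}\sum_{u\in\W}\delta_{S(u)}*\mu_t*\varphi_\gamma,\qquad\gamma:=(1+4t'^{-3})\lambda_{t'},\qquad\int f=\rho\lambda_t.$$

\begin{df}\textbf{Descent Procedure.}
Start at level $n_0$ with $J\subset I$ and $\W=\{u\colon\operatorname{dist}(\tilde S(u),J)\le n_0^3b_{n_0}\}$. By averaging, we can choose $J$ so that $\rho\le4/|I|$.

The procedure runs in stages. For a stage starting at level $n$ put
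$$\ell:=\lfloor n^{1/40}\rfloor,\qquad L:=\ell^2,\qquad\eta:=n^{-1/120},\qquad T:=\lfloor C_*\log_2n\rfloor,$$
where the large constant $C_*$ will be chosen in Lemma \ref{gain}. Divide the indices in $(n,n+L]$ into $\ell$ consecutive \emph{windows} of length $\ell$.

The first move goes to level $n+2L$. We choose it so that the new set $\W$ has the following property:
\begin{itemize}
\item[(O)] if $V$ is a window and $u,u'\in\W$ differ at an index preceding $V$, then $|\sum_{k\in V}u_ku_k'|\le\eta\ell/4$.
\end{itemize}
Then we make \emph{short moves} from $t$ to $t+T$, as long as $t+T\le n+3L$, each time minimizing $\rho'(x)$. They preserve (O). The last level reached starts the next stage. Every move is required to satisfy $\rho'\le(1+n^{-2})\rho$.

Before each move, the procedure \emph{stops} if $\rho<\sqrt n/w_n$. Otherwise it \emph{breaks} if the required move does not exist, or if one of these conditions fails:
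\begin{itemize}
\item $\operatorname{dist}(\tilde a_k^t,[0,b_k])\le ts_t$ for all $k\le t$;
\item before a short move, $\tilde a_k^t\in[ts_t,b_k-ts_t]$ for $n<k\le n+L$.
\end{itemize}
\end{df}

The levels of the moves are deterministic. Throughout the procedure $\rho\le C/|I|\le n$, so $\#\W\le n^D$. On $\Gamma$ the two last conditions hold and, by \eqref{move}, every short move exists. The first of these conditions implies that, given $\F_t$, every $a_k$ with $k\le t$ has density at most $C/b_t$. Indeed, its density is within a constant factor of its maximum on an interval of length $\min(b_k/2,b_t)$.

\begin{lemma}\label{first}
The probability that $\Gamma$ holds and the procedure breaks in the stage starting at $n$ is at most $n^{-2}$.
\end{lemma}
\begin{proof}
Only the first move needs attention. Condition on $\F_n$ and let $m=n+L$. Call $x$ \emph{bad} if two extensions $u,u'$ of words from $\W$ to length $m$ violate (O) and both $S(u),S(u')$ lie within $b_m$ of $x$. On $\Gamma$, a move to a point which is not bad gives (O).

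If $u,u'$ first differ at $k$, then $|S(u)-S(u')|\le2b_m$ has probability at most $Cb_m/b_{\max(k,n)}$. Put $\varepsilon=2\ell e^{-\eta^2\ell/2}$. By Hoeffding's inequality, the number of violating pairs is at most $\varepsilon\#\W\,2^{k-n}4^{m-k}$ for each $k>n$, and at most $\varepsilon(\#\W)^24^L$ for all $k\le n$ together. So the expected measure of the set of bad points is at most $n^C\varepsilon b_n$. Note that $\varepsilon$ is smaller than any power of $1/n$.

On the other hand, by Markov's inequality, the points with $f(x)\le(1+n^{-3})\rho\lambda_n/|J^\circ|$ occupy a fraction at least $n^{-4}$ of $J^\circ$. With probability at least $1-n^{-2}$ one of them is not bad, and \eqref{move} applies.
\end{proof}

Let $\Omega_n$ be the event that
\begin{equation}\label{class}
2^{-k}\mu_k(A)\le L^3|A|/w_n
\end{equation}
for all $k\in[n,n+L]$ and all intervals $A$ with $|A|\ge b_{n+3L}$.

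\begin{lemma}\label{omega}
$\Pb(\Omega_n)\to1$.
\end{lemma}
\begin{proof}
The measure $2^{-k}\mu_k$ is dominated by a translate of $2^{-n}\mu_n$, so it is enough to consider $k=n$. Let $\delta=b_{n+3L}$. Apply Lemma \ref{exp} with $\psi=\varphi_{2\delta}$, $\theta=w_nL^{-3/2}$ and $m=n+4L$. It gives $\Pb(y_n\ge\theta)\le5L^{-1/2}$.

Suppose $y_n<\theta$ and $|A|=\delta$. On $A$ we have $h_n\ge z:=\theta2^{-n}\mu_n(A)/(2\delta)$. So $\Psi(z)\le\theta2^{-n}/\delta\le8^L$, whence $z\le3L$. This gives \eqref{class} with $6L^{5/2}$ in place of $L^3$. Longer intervals cost a factor $2$.
\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{gain}
There are $C_*$ and $c_*>0$ such that, for large $n$, at every state from which a short move is attempted,
$$\Pb\Big(\inf_{J^\circ}f\le\rho-\vartheta\Bigm|\F_t\Big)\ge\frac14-\Pb(\Omega_n^c\mid\F_t),\qquad\text{where }\ \vartheta:=c_*\log n\sqrt{\rho/w_n}.$$
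\end{lemma}
\begin{proof}
We work conditionally on $\F_t$ and recall that $\sqrt n/w_n\le\rho\le n$. The constants $c,C$ do not depend on $C_*$. Put
$$\alpha=b_tn^{-20D},\qquad\omega=b_tn^{-40D},\qquad\beta=b_tn^{-200D},$$
$$g_1=\mu_t*\varphi_\gamma*(\varphi_\beta-\varphi_\alpha),\qquad g_2=\mu_t*\varphi_\gamma*(\delta_0-\varphi_\beta).$$
These functions vanish outside $[-b_t,b_t]$. Let $A_i(h)=\int g_i(x+h)g_i(x)\,dx$. We have
\begin{equation}\label{dec}
f=f*\varphi_\alpha+2^{-t}\sum_{u\in\W}(g_1+g_2)(\cdot-S(u)).
\end{equation}
We will show that the last sum takes a large negative value near many points.

\emph{Step 1: the tail of the series.} By Lemma \ref{exp}(ii),
$$\E\|\mu_t*\varphi_\delta\|_2^2\le C\log(b_t/\delta)/b_t\quad\text{for }\delta\in\{\alpha,\beta,\gamma\}.$$
Also $\|\mu_t*\varphi_\gamma\|_2^2\ge1/|E_t+[-\gamma/2,\gamma/2]|$. By Lemma \ref{meas} with $m=t+\lfloor T/2\rfloor$, this is at least $cT/b_t$ with probability at least $0.99$.

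Next, $\E\cos^4(\pi\xi a_i)\le0.4<2^{-1.3}$ when $|\xi|b_i\ge C$. Hence $\E|\hat\mu_t(\xi)|^4\le C(|\xi|b_t)^{-1.3}$. We have $|\hat g_1|\le C|\hat\mu_t|\min(1,\alpha|\xi|)$, so
$$\E\|A_1\|_2^2=\E\int|\hat g_1|^4\le C(\alpha/b_t)^{0.3}/b_t.$$
The same holds for $A_2$, with $\beta$ in place of $\alpha$. Thus, for $C_*$ large, with probability at least $0.95$,
\begin{equation}\label{g}
\begin{gathered}
\|g_1\|_2^2\le C\log n/b_t,\qquad cT/b_t\le\|g_2\|_2^2\le CT/b_t,\\
\|A_1\|_2^2\le n^{1-6D}/b_t,\qquad\|A_2\|_2^2\le n^{1-60D}/b_t.
\end{gathered}
\end{equation}
For distinct $u,u'\in\W$, the difference $S(u)-S(u')$ is independent of $\mu_t$ and has density at most $C/b_t$. So, given $\mu_t$, the mean of $|A_i(S(u)-S(u'))|$ is at most $Cb_t^{-1/2}\|A_i\|_2$. Since $\#\W\le n^D$, with probability $1-o(1)$ on the event \eqref{g} we have
\begin{equation}\label{off}
\sum_{u\ne u'\in\W}|A_i(S(u)-S(u'))|\le1/b_t\qquad(i=1,2).
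\end{equation}

\emph{Step 2: the choice of a window.} Pick $u\in\W$ uniformly. By the chain rule, for some window $V$ the entropy of $u|_V$, given the letters preceding $V$, is at most $\log(\#\W)/\ell\le n^{-1/50}$. Group the words by the letters preceding $V$, and in each group select a most frequent value of $u|_V$. The words of a group with the selected value form a \emph{class}. Words belonging to a class are \emph{regular}, and the others are \emph{exceptional}. The probability of missing a most likely value is at most the entropy. So the fraction of exceptional words is at most $n^{-1/50}$.

Let $\Hh$ be generated by $\F_t$ and the terms $a_k$, $k\notin V$. At a cost $o(1)$ in total variation, we may treat the $a_k$, $k\in V$, as independent $N(\tilde a_k^t,s_t^2)$ variables. Write
$$S(u)=x_u+z_u,\qquad z_u=\sum_{k\in V}u_k(a_k-\tilde a_k^t).$$
Then $x_u$ is $\Hh$-measurable, and $z_u$ has law $N(0,\Delta^2)$ with $\Delta=s_t\sqrt\ell/2\ge nb_t$. On a class $Q$ the variable $z_u$ has a common value $z_Q$. By (O), the variables $z_Q$ have correlations at most $\eta$ in absolute value.

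Let $\mathcal A\in\Hh$ be the event on which the following hold: \eqref{g}; \eqref{off} restricted to pairs from a common class; and \eqref{class} for $k=\max V$. Its probability is at least $0.9-\Pb(\Omega_n^c\mid\F_t)$. On $\mathcal A$, the measure
$$\nu_Q:=2^{-t}\sum_{u\in Q}\delta_{x_u}*\mu_t$$
satisfies the bound \eqref{class}, because it is dominated by a translate of $2^{-k}\mu_k$. From now on we condition on $\Hh$ and assume $\mathcal A$.

If $\E[f(x)\mid\Hh]\le\rho/2$ for some $x\in J^\circ$, then $f(x)\le3\rho/4\le\rho-\vartheta$ with probability at least $1/3$. This is enough, so assume that there is no such $x$.

For $q\in\{p,\bar p\}$ let $\rho_q(x)=2^{-t}\sum_{u\in\W}q(x-x_u)$. Let $\rho_q^{\rm reg}$ and $\rho_q^{\rm exc}$ be the parts coming from regular and exceptional words. Call $x\in J^\circ$ \emph{typical} if
$$\rho_{\bar p}(x)\le100\rho\quad\text{and}\quad\rho_{\bar p}^{\rm exc}(x)\le100n^{-1/50}\rho.$$
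At least $97\%$ of $J^\circ$ is typical. We have $\E[f\mid\Hh]=\rho_p*\mu_t*\varphi_\gamma$. So \eqref{lip} shows that $\rho/3\le\rho_p^{\rm reg}(x)\le C\rho$ for typical $x$.

\emph{Step 3: covariances.} Fix a typical $x$ and let $X=[x,x+\omega]$. For $v\in X$ put
$$G_i(v)=\sum_Qg_{i,Q}(v-z_Q),\qquad g_{i,Q}=2^{-t}\sum_{u\in Q}g_i(\cdot-x_u).$$
Let $\sigma_1^2=C_1\rho\log n/w_n$ and $\sigma_2^2=C_1\rho T/w_n$, where $C_1$ is large and independent of $C_*$. We check the assumptions of Lemma \ref{wick} for the functions $z\mapsto g_{i,Q}(v-z)$ and $\sigma=\sigma_i$.

Condition (a) holds, since $|g_{i,Q}|\le L^3/w_n\le n^{0.15}/w_n$ and $\sigma_i\ge n^{1/4}/w_n$. The function $g_i$ has a primitive supported in $[-b_t,b_t]$ with $L^1$ norm at most $\alpha$. So the sum in (c) is at most $C\alpha\rho$, and (c) holds.

By \eqref{class}, for each $u\in Q$ at most $CL^3$ words $u'\in Q$ have $|x_u-x_{u'}|\le3b_t$. Only such pairs contribute to the integrals below. Replace $q(z)$ by $q(x-x_u)$ using \eqref{lip}, and note that $L^3b_t/\Delta\le\eta$. For $v,v'\in X$ and $q\in\{p,\bar p\}$ we get
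\begin{multline*}
\sum_Q\int g_{i,Q}(v-z)g_{i,Q}(v'-z)q(z)\,dz\\
=4^{-t}\sum_Q\sum_{u,u'\in Q}q(x-x_u)A_i(v-v'-x_u+x_{u'})+O(\eta\sigma_i^2).
\end{multline*}
If $v=v'$, then by \eqref{off} the terms with $u\ne u'$ contribute $O(4^{-t}/(\Delta b_t))=O(\eta\sigma_i^2)$. So the whole expression is $2^{-t}\|g_i\|_2^2\rho_q^{\rm reg}(x)+O(\eta\sigma_i^2)$. This proves (b).

For $i=2$ and $q=p$ we draw two conclusions. First, for $v=v'$ the expression equals $\sigma^2(1+O(\eta))$, where
$$\sigma^2:=2^{-t}\|g_2\|_2^2\,\rho_p^{\rm reg}(x),\qquad c\sigma_2^2\le\sigma^2\le C\sigma_2^2.$$
Second, the mean of its absolute value over $(v,v')\in X^2$ is $O(\eta\sigma^2)$. Indeed, by \eqref{g}, the main term has mean absolute value at most
$$4^{-t}\Delta^{-1}(\#\W)^2\omega^{-1/2}\|A_2\|_2\le4^{-t}/(\Delta b_t).$$

\emph{Step 4: large negative values.} Let $j=\lfloor c_1\log n\rfloor$, where $c_1>0$ is small. Put $Z=G_2/\sigma$. Let $Y_r$ be the mean of $Z^r$ over $X$, and let $m_r$ be the $r$-th moment of $N(0,1)$. For $r\le4j+2$, Lemma \ref{wick} and Step 3 give
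$$\E Y_r=m_r+O(\eta(Cr)^{r/2}),\qquad\E Y_r^2=m_r^2+O(\eta(Cr)^r).$$
In the second formula, every partition that pairs a factor $Z(v)$ with a factor $Z(v')$ goes into the error term.

Recall that $m_{2j}\ge2(j/2)^j$ and $m_{2j+1}=0$. If $c_1$ is small, Chebyshev's and Markov's inequalities show that, with probability at least $0.97$,
$$Y_{2j}\ge(j/2)^j,\qquad|Y_{2j+1}|\le(j/4)^j,\qquad Y_{4j+2}\le50(5j)^{2j+1}.$$
Then the mean of $\max(-Z,0)^{2j+1}$ over $X$ is at least
$$\tfrac12\big((j/2)^{j+1/2}-(j/4)^j\big)\ge2(j/4)^{j+1/2}.$$
The points with $Z>-\sqrt j/2$ contribute at most $(j/4)^{j+1/2}$ to this mean. By the Cauchy--Schwarz inequality, the set $\{Z\le-\sqrt j/2\}$ occupies a fraction of $X$ at least $(j/4)^{2j+1}/Y_{4j+2}\ge e^{-7j}$.

Lemma \ref{wick} also gives $\E G_1(v)^{16j}\le(Cj\sigma_1^2)^{8j}$. Since $\sigma_1^2/\sigma^2\le C/C_*$, we can now fix $C_*$ so large that $\Pb(G_1(v)>\sigma\sqrt j/4)\le e^{-8j}$.

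Call $x$ \emph{lucky} if $G_1+G_2\le-\sigma\sqrt j/4$ on a fraction at least $e^{-7j}/2$ of $[x,x+\omega]$. We have shown that a typical $x$ is lucky with probability at least $0.95$. By Fubini's theorem and Markov's inequality, with probability at least $0.9$ the lucky typical points occupy at least $48\%$ of $J^\circ$.

\emph{Step 5: conclusion.} Assume this event and \eqref{off}. Let $G_0$ be the contribution of the exceptional words to \eqref{dec}, so that
$$f=f*\varphi_\alpha+G_0+G_1+G_2.$$
By \eqref{g} and \eqref{off}, $\|G_0\|_2^2\le Cn^{-1/50}\sigma_2^2\lambda_t$. Take $c_1<1/700$. Then, for all $x$ outside a fraction $o(1)$ of $J^\circ$, the set $\{|G_0|>\sigma_2\}$ occupies a fraction less than $e^{-7j}/2$ of $[x,x+\omega]$.

Suppose that $f>\rho-\vartheta$ on $J^\circ$. Let $J_1$ consist of the points of $J^\circ$ at distance at least $\alpha$ from its ends. On $J_1$ the function $f*\varphi_{\alpha+2\omega}-\rho+\vartheta$ is nonnegative. Its mean there is at most $\rho\lambda_t/|J_1|-\rho+\vartheta\le2\vartheta$; here we use $\vartheta/\rho\ge n^{-D}$. So for at least $80\%$ of $x\in J_1$ this function is at most $10\vartheta$. For such $x$ and all $v\in[x,x+\omega]$,
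$$f*\varphi_\alpha(v)\le(1+2\omega/\alpha)\,f*\varphi_{\alpha+2\omega}(x)\le\rho+10\vartheta.$$
Some lucky typical $x$ has both of the properties just established. Hence at some $v\in J^\circ$,
$$f(v)\le\rho+10\vartheta+\sigma_2-\sigma\sqrt j/4.$$
Since $\sigma_2=o(\sigma\sqrt j)$ and $\sigma\sqrt j\ge c\log n\sqrt{\rho/w_n}$, this is less than $\rho-\vartheta$ for small $c_*$. This is a contradiction.

Altogether, the probability in the statement is at least $\frac13\Pb(\mathcal A\mid\F_t)-o(1)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Take $\delta=0$ and let $m\to\infty$ in Lemma \ref{meas}. We get $|E_k|=0$ almost surely on $\Phi_k$. The set $E_0$ is a finite union of translates of $E_k$, and $\Pb(\Phi_k)\to1$. So $E_0$ is null, and hence a Cantor set.

(ii) By Lemma \ref{exp}(ii) and Fatou's lemma, $\liminf_{\delta\to0}\|\mu_0*\varphi_\delta\|_2<\infty$ almost surely. Thus $\mu_0$ has a density in $L^2$ and $|E_0|>0$. It remains to show that $\Pb(I\subset E_0)=0$ for every interval $I$ with rational endpoints.

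Run the Descent Procedure. Call a short move \emph{successful} if $\rho'\le(1+n^{-2})(\rho-\vartheta)$. In this case
$$\sqrt{\rho'}\le(1+n^{-2})\big(\sqrt\rho-\tfrac12c_*\log n/\sqrt{w_n}\big).$$
The product of the factors $1+n^{-2}$ over all moves is bounded. So the sum of $\log n/\sqrt{w_n}$ over the successful moves is bounded by a deterministic constant.

Let $\mathcal N$ be the event that the procedure neither stops nor breaks. By \eqref{move} and Lemmas \ref{omega} and \ref{gain}, each scheduled short move is made and is successful with probability at least $\Pb(\mathcal N)/4-o(1)$, as $n\to\infty$. A stage has length at most $3L$ and contains at least $cL/\log n$ short moves. So the sum of $\log n/\sqrt{w_n}$ over all scheduled short moves is at least $c\sum_{i>n_0}1/\sqrt{w_i}=\infty$. Taking expectations, we obtain $\Pb(\mathcal N)=0$.

By Lemma \ref{first}, with probability tending to $1$ as $n_0\to\infty$, the event $\Gamma\cap\Phi_{n_0}$ holds and the procedure stops. Suppose that it stops at a state $(J,\W)$ of level $t$. On $\Gamma$ this state is faithful, so $|E_0\cap J|\le\#\W\,|E_t|$. The set $E_t$ and the event $\Phi_t$ are independent of $\F_t$. Lemma \ref{meas} gives
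$$\E[|E_t|\one_{\Phi_t}]\le4\cdot2^{-t}/\tau_t\le C2^{-t}w_t/t.$$
Hence, at the stopping level,
$$\Pb(J\subset E_0,\ \Gamma,\ \Phi_t\mid\F_t)\le C\rho w_t/t\le Cn_0^{-1/2}.$$
Since $J\subset I$, letting $n_0\to\infty$ completes the proof of (ii).

(iii) For $n\in\{2,4,8,\dots\}$ let $X_n=\|\nu*\psi_n\|_\infty/(1+M_n)$. Lemma \ref{up} gives $\Pb(\Phi_{k_0},X_n>x)\le C(d_n/x)^{7/6}$ for $0<x\le1$ and large $n$. So $\E[\min(X_n,1)\one_{\Phi_{k_0}}]\le Cd_n$, and $\sum X_n<\infty$ almost surely on $\Phi_{k_0}$. Since $1+M_{2n}\le(1+M_n)(1+X_n)$, the numbers $M_n$ are bounded. Consequently $\nu*\Lambda_n$ converges uniformly, and $\nu$ has a continuous density. So does $\mu_0$, which is a finite sum of translates of $\nu$. Letting $k_0\to\infty$, we see that $\mu_0$ has a continuous density almost surely. In particular, $E_0$ has interior points.

It remains to exclude a finite union of intervals. For large $n$, the events $r_n<\frac34b_n$ and $\min_{i\le n}a_i>\frac34b_n$ are independent. The first has probability at least $1/2$, by \eqref{tail} and symmetry. The second has probability $\prod_{i\le n}(1-3b_n/(4b_i))\ge c$. So with positive probability both occur for infinitely many $n$. Then infinitely many terms of the decreasing rearrangement exceed their remainders. This last property is a tail event, so it holds almost surely. By Kakeya's theorem and the classification theorem, $E(a_n)$ is a Cantorval.
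\end{proof}

\section{Examples and applications}

Below, $U_n$ are independent and uniform on $[0,1]$.

\begin{example}\label{pow}
Let $a_n=n^\alpha2^{-n}U_n$ with $\alpha\ge0$. By Theorem \ref{main}, $E(a_n)$ is almost surely
\begin{itemize}
\item a Cantor set of measure zero if $\alpha\le1$;
\item a Cantor set of positive measure if $1<\alpha\le2$;
\item a Cantorval if $\alpha>2$.
\end{itemize}
For $a_n=n^2\log^\beta(n+1)\,2^{-n}U_n$ we get a Cantorval exactly when $\beta>2$.
\end{example}

With one more power of $n$, the existence of an interval requires no regularity, and the terms may be drawn from arbitrary intervals.

\begin{theorem}\label{pert}
Let $x_n\ge0$ and $b_n=2^{-n}w_n>0$ be any summable sequences, and let $\tau_n=\sum_{i>n}1/w_i$. Suppose that $\sum\sqrt{\tau_n}<\infty$, and put $a_n=x_n+b_nU_n$. Then almost surely $\mu_0$ has a continuous density and $E(a_n)$ contains an interval.
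\end{theorem}
\begin{proof}
The inequality in Lemma \ref{cross} uses only that $a_i$ is uniform on an interval of length $b_i$ in $[0,\infty)$. So Lemma \ref{exp} remains valid. In particular, $\mu_i$ has a density with $\E\|\mu_i\|_2^2\le C2^i$.

For $n\in\{2,4,8,\dots\}$ put $d_n=n\sqrt{\tau_n}+1/n$. The sum of these numbers is finite. Let $d_n\le x\le1$, and use \eqref{hy} with $\psi=\pm\psi_n$ and $\theta=n/x\ge1$. As in Lemma \ref{up}, $\E\min(y_n,1)\le2\theta^2\tau_n$.

For $i\le n$ let $\varepsilon_i$ be the supremum of $b_i^{-1}|\int_Ah_i|$ over all intervals $A$. Since $\int\psi_n=0$, only the mass of $\mu_i$ within $8^{-n}$ of the ends of $A$ contributes to this integral. Hence
$$\varepsilon_i\le C\theta8^{-n/2}\|\mu_i\|_2/w_i,\qquad\E\varepsilon_i\le C\theta2^{-n}/w_i.$$
Write $e^{h_i}-1=h_i+\Psi(h_i)$ in \eqref{rec}. The average over $a_i$ of a shift of $h_i$ is at most $\varepsilon_i$ in absolute value, and $\|h_i\|_1\le2\theta2^{-i}$. Therefore
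$$\E[y_{i-1}\mid\G_i]\le y_i+y_i^2/w_i+\varepsilon_i(\theta+y_i).$$
It follows that $\E\min(y_{i-1},1)\le(1+1/w_i)\E\min(y_i,1)+C\theta^22^{-n}/w_i$, and so
$$\Pb(y_0\ge1)\le C\theta^2(\tau_n+2^{-n})\le C(d_n/x)^2.$$
If $y_0<1$, then $h_0\le Cn$, because $h_0$ has Lipschitz constant at most $e^{Cn}$. Thus $\Pb(\|\mu_0*\psi_n\|_\infty>Cx)\le C(d_n/x)^2$, and $\E\min(\|\mu_0*\psi_n\|_\infty,1)\le Cd_n$. So $\mu_0*\Lambda_n$ converges uniformly almost surely.
\end{proof}

The theorem applies with $w_n=n^{3+\varepsilon}$, whatever the sequence $(x_n)$. Example \ref{pow} shows that the exponent cannot be lowered to $2$.

\begin{example}
Let $(x_n)=(4q,3q,2q,4q^2,3q^2,2q^2,\dots)$, where $\frac18<q<\frac16$. In this range $E(x_n)$ is a null Cantor set for infinitely many $q$ \cite{BBFS}, and a Cantorval for $q=(\sqrt{57}-5)/16$ \cite{No}. Put $a_n=x_n+n^42^{-n}U_n$. Since $q^{1/3}>1/2$, the ratio $a_n/x_n$ tends to $1$ exponentially fast. So $(a_n)$ is eventually decreasing and $a_{3n}>r_{3n}$ for large $n$. By Theorem \ref{pert}, for every $q$ in this range $E(a_n)$ is almost surely a Cantorval.
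\end{example}

Theorem \ref{main} uses the form $[0,b_n]$ of the intervals through the equality in Lemma \ref{cross}. It would be interesting to know whether the same two series decide the type when $a_n$ is drawn from $[b_n,(1+\varepsilon)b_n]$. Another question is to find the criterion when $(w_n)$ is not monotone.

\end{document}
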